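# Definability and rigidity for subtoposes of the effective topos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The realizability subtoposes of the effective topos correspond to the subTuring degrees. We prove that the Turing degrees are first-order definable in the subTuring degrees and form an automorphism base for them. Combined with the rigidity of the Turing degrees, this shows that the subTuring degrees are rigid and biinterpretable with second-order arithmetic. The lattice of all subtoposes, with a predicate for the realizability subtoposes, is rigid and biinterpretable with third-order arithmetic. For that lattice without the predicate, we characterize its suborders and show that its first-order theory is computably isomorphic to third-order arithmetic.

## 1. Introduction

We study three partial orders $\mathcal T\subset\mathcal S\subset\mathcal L$.

- $\mathcal L$ is the lattice of Lawvere–Tierney topologies on the effective topos, that is, its subtoposes under reverse inclusion. Kihara [Ki] identified it with the Arthur–Nimue–Merlin degrees.
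- $\mathcal S$ consists of the *subTuring degrees*, the degrees of partial functions. These are the subtoposes that are themselves realizability toposes (Faber and van Oosten [FvO]).
- $\mathcal T$ consists of the Turing degrees, embedded by Hyland [H].

**Previous results.** Determining the structure of $\mathcal L$ is a problem going back to Hyland's paper. Lee and van Oosten [LvO] introduced the basic degrees and found infinitely many of them. Abou Samra and Madore [AM] embedded $\mathcal T^{\mathrm{op}}$ into $\mathcal L$ as the co-Turing degrees. Kihara and M. Ng [KN1, KN2] embedded $\mathcal P(\mathbb N)/\mathrm{Fin}$, even into the coarser gamified Katětov order on filters.

The structure problem for $\mathcal S$ was raised by Madore and by Kihara. Kihara and K. M. Ng [KN] showed that $\mathcal S$ is a dense non-modular lattice with a nonzero join-irreducible element. We know of no earlier determination of the definable relations, automorphisms or first-order theory of $\mathcal S$ or $\mathcal L$.

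A degree structure is *biinterpretable* with second-order (or third-order) arithmetic if it interprets that arithmetic in such a way that the map from the code of an oracle to its degree is definable. No parameters are allowed. In that case a relation on degrees is definable if and only if the corresponding relation on oracles is definable in that arithmetic.

**Known theorem.** *$\mathcal T$ has no nontrivial automorphism* (OpenAI [O]). *Consequently it is biinterpretable with second-order arithmetic* (Slaman and Woodin [SW, Theorem 7.5.3]).

**New results.** We work in ZFC.

**Theorem A.**
1. $\mathcal T$ is first-order definable without parameters in $(\mathcal S,\le)$.
2. An automorphism of $\mathcal S$ that fixes every Turing degree is the identity.
3. $(\mathcal S,\le)$ is rigid and biinterpretable with second-order arithmetic.

**Theorem B.** The structure $(\mathcal L,\le,\mathcal S)$ is rigid and biinterpretable with third-order arithmetic.

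In particular the basic degrees, the co-Turing degrees and the co-Turing map of [AM] are all definable from inclusion of subtoposes and the property of being a realizability topos.

**Theorem C.**
1. A partial order embeds in $\mathcal L$ if and only if it embeds in $(\mathcal P(\mathbb R),\subseteq)$. The same holds for the basic degrees and for the gamified Katětov order on filters.
2. The first-order theory of $(\mathcal L,\le)$ is computably isomorphic to true third-order arithmetic.

Since $\mathcal P(\mathbb R)$ is self-dual, all of $\mathcal L^{\mathrm{op}}$ embeds in the basic degrees. The gamified Katětov order has antichains of size $2^{\mathfrak c}$, whereas [KN2] gives size $\mathfrak c$.

The known theorem is used only for A(3) and B. We do not decide whether $\mathcal S$ is definable in $(\mathcal L,\le)$. By Theorem B, $(\mathcal L,\le)$ is rigid exactly when all its automorphisms preserve $\mathcal S$.

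Parts A(1) and A(2) parallel theorems on the enumeration degrees by Cai, Ganchev, Lempp, Miller and Soskova [CGLMS] and by Selman [Se]. As in [CGLMS], we use a version of Kalimullin's pairs [Ka]. Part C(2) has known analogues for the Medvedev and Weihrauch degrees [Sh, LMPSV].

## 2. Preliminaries

We use the game description of [Ki, AM]. An *oracle* is a map $x:\mathbb N\to\mathcal P(\mathcal P(\mathbb N))$. An *instance* of $x$ is a pair $(n,U)$ with $U\in x(n)$.

A *strategy* for Arthur is a partial function that reads the answers so far and either asks a question or gives an output. A question $n$ is *legal* if $x(n)\ne\emptyset$. Nimue then chooses $V\in x(n)$, and Merlin gives Arthur an element of $V$. The strategy *wins $U$ with $x$* if Nimue can ensure that every play ends with an output in $U$ or with $V=\emptyset$.

Let $J_x(U)$ be the set of indices of computable strategies that win $U$ with $x$. Then $x\le y$ means that some computable $\Phi$ satisfies $\Phi(n)\in J_y(U)$ for all instances $(n,U)$ of $x$. We fix an enumeration of the possible reductions. Reductions compose effectively, and $\mathcal L$ is the resulting degree structure. We identify oracles with their degrees when this is harmless.

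A partial function $f$ is the oracle with value $\{\{f(n)\}\}$ on $\operatorname{dom}f$ and $\emptyset$ elsewhere. Computation from $f$ is deterministic and sequential, and fails at an illegal question. We also call Turing degrees *total*.

A *basic* oracle is a constant one, identified with its value. The *components* of $x$ are its nonempty values $x(n)$, regarded as basic oracles. The least degree is $0$ and the greatest is $\top=\{\emptyset\}$. The greatest degree below $\top$ is $\boldsymbol\omega=\{\{0\},\{1\}\}$.

The join $x\vee y$ is the disjoint sum of oracles. We also use countable disjoint sums $\bigoplus_n x_n$. Write $U\sqcup V$ for the disjoint union with tags "left" and "right". The meet is
$$(x\wedge y)(n,m)=\{U\sqcup V: U\in x(n),\ V\in y(m)\}.$$
Indeed, given reductions of $h$ to $x$ and to $y$, run them side by side. Submit their two pending questions together, advance the one that is answered, and stop when either gives an output.

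The formula shows that $(x\vee h)\wedge(y\vee h)\le(x\wedge y)\vee h$, so $\mathcal L$ is distributive. The set $\mathcal S$ is closed under joins. **The symbol $\wedge$ always denotes the meet in $\mathcal L$.**

**Lemma 2.1.** If $A$ is total and $x\not\le A$, then $x\not\le A\vee G$ for comeager many $G\in2^{\mathbb N}$.

*Proof.* This is the usual category argument. Suppose that the set of $G$ for which reduction $e$ works is dense in a cylinder $[\sigma]$. Given an instance $(n,U)$, search for $\tau\supseteq\sigma$ such that $e$ halts on $n$ with oracle $A\oplus\tau$. By density the search succeeds and the output is in $U$. So $x\le A$, a contradiction. Each of these countably many sets is therefore nowhere dense. ∎

## 3. Partial functions separate all degrees

**Theorem 3.1.** If $x\ne\top$ and $x\not\le y$, there are a partial function $f$ and a set $C\in2^{\mathbb N}$ such that
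$$C\le x\vee f\qquad\text{and}\qquad C\not\le y\vee f.$$

*Proof.* Consider sequences $p=(n_i,U_i,b_i)_{i\in\mathbb N}$, where $(n_i,U_i)$ is an instance of $x$ and $b_i\in\{0,1\}$. Put $C_p(i)=b_i$ and $t_i=(b_0,\dots,b_{i-1})$. Define
$$f_p(0,t_i)=n_i,\qquad f_p(1,t_i,u)=b_i\quad(u\in U_i),$$
and leave $f_p$ undefined elsewhere. Computing the bits in order shows that $C_p\le x\vee f_p$.

We choose term $e$ so that, for every continuation $p$, reduction $e$ fails to compute $C_p(e)$ from $y\vee f_p$. Suppose that the earlier terms are fixed and no choice works. Then for every instance $(n,U)$ and every bit $b$, the reduction succeeds on input $e$ for some continuation whose term $e$ is $(n,U,b)$.

Given $n$, simulate the reduction on input $e$ as follows.

- Pass questions for $y$ to $y$.
- For $i<e$, answer $(0,t_i)$ by $n_i$ and $(1,t_i,u)$ by $b_i$. Answer $(0,t_e)$ by $n$.
- At a question $(1,t_e,u)$, stop and output "left $u$".
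- At a question whose string extends $t_e{}^\frown c$, or at an output $c$, stop and output "right $c$".

For given $(n,U,b)$, let Nimue follow her winning strategy for the corresponding continuation. Every simulated play is then an initial part of a winning play, so it ends in $U\sqcup\{b\}$. The simulation depends only on $n$. Hence $x\wedge\boldsymbol\omega\le y$. Since $x\le\boldsymbol\omega$, this gives $x\le y$, a contradiction. ∎

**Corollary 3.2.** The relation $a\wedge z\le f$ on $\mathcal S$ is definable in $(\mathcal S,\le)$. It holds if and only if
$$\forall g,h\in\mathcal S\ \big[(f\le h\ \ \&\ \ g\le a\vee h\ \ \&\ \ g\le z\vee h)\Rightarrow g\le h\big].$$

*Proof.* Necessity follows from distributivity. If $a\wedge z\not\le f$, Theorem 3.1 gives $f'$ and $C$ with $C\le(a\wedge z)\vee f'$ and $C\not\le f\vee f'$. Take $h=f\vee f'$ and $g=C$. ∎

For $f=0$, this is Kalimullin's formula.

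## 4. Defining the Turing degrees

Call $a\in\mathcal S$ *special* if it satisfies both of the following.

- **(S1)** $a=x\vee y$ for some nonzero $x,y\in\mathcal S$ with $x\wedge y=0$.
- **(S2)** For all $z,f\in\mathcal S$, if $a\wedge z\le f$, then $a\le f$ or $z\le f$.

By Corollary 3.2, this property is definable in $(\mathcal S,\le)$. So the next theorem proves A(1).

**Theorem 4.1.** A degree $a\in\mathcal S$ is total if and only if $a\vee g$ is special for every special $g$ incomparable with $a$.

**Lemma 4.2.** The join of two incomparable total degrees is special.

*Proof.* Let $A=A_0\oplus A_1$, with $A_0,A_1$ incomparable. Define $x(A{\restriction}n)=A(n)$ for even $n$ and $y(A{\restriction}n)=A(n)$ for odd $n$. Then $x\vee y\equiv A$. Given an input of $x$ and an input of $y$, the longer contains the answer to the shorter, so $x\wedge y=0$. If $x\equiv0$ then $A_0\le A_1$, and if $y\equiv0$ then $A_1\le A_0$. This proves (S1).

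Now take a reduction of $A\wedge z$ to $f$. If, for some $m\in\operatorname{dom}z$, it answers "left" on $(n,m)$ for every $n$, then $A\le f$. Otherwise we compute $z(m)$ from $f$ by trying $n=0,1,\dots$ until it answers "right". This proves (S2). ∎

**Lemma 4.3.** Every special degree is total.

*Proof.* Let $a=x\oplus y$ be as in (S1), and suppose that $a$ does not have total degree. We refute (S2). Fix a partial computable $\phi$ that, on $(n,m)\in\operatorname{dom}x\times\operatorname{dom}y$, returns "left $x(n)$" or "right $y(m)$".

A *helper* is a partial computable function that, on every $q\in\operatorname{dom}a$, returns either $a(q)$ or "pass". In the first case it *solves* $q$.

**Claim.** Run any program with oracle $a$, possibly forever, stopping before any illegal question. Then a single helper solves all the questions asked.

Let $W_x\sqcup W_y$ be the set of questions asked. If it is finite, use a finite table. Otherwise the sequence of questions and answers is a total function $A\le a$.

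Say that $W_x$ is *covered* if some $m\in\operatorname{dom}y$ makes $\phi(n,m)$ go left for all $n\in W_x$. Define covering for $W_y$ symmetrically. If both are covered, the two witnesses give the required helper.

Suppose, by symmetry, that $W_x$ is not covered. Then $y\le A$: given $m$, search $W_x$ for an $n$ on which $\phi(n,m)$ goes right. If $W_y$ is not covered either, then also $x\le A$, so $a\equiv A$, a contradiction. If $W_y$ is covered, the whole run can be simulated with oracle $x$. Then $y\le A\le x$, so $y\equiv x\wedge y\equiv0$, again a contradiction. This proves the claim.

We now choose numbers $k_0<k_1<\cdots$, called *keys*, together with helpers $h_e$ and bits $z(k_e)$. The domain of $z$ is the set of keys. For $q\in\operatorname{dom}a$, put
$$f(k_e,q)=\begin{cases}\text{left }a(q)&\text{if }h_e\text{ solves }q,\\ \text{right }z(k_e)&\text{otherwise,}\end{cases}$$
and leave $f$ undefined elsewhere. Then $a\wedge z\le f$. The restriction of $f$ to finitely many keys has degree $0$.

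At stage $e$, choose $k_e$ above all earlier keys and all numbers *forbidden* so far.

*Preventing $z\le f$ via $e$.* Simulate reduction $e$ on input $k_e$. Answer questions with earlier keys using their helpers and bits. Answer $(k_e,q)$ by "left $a(q)$", using oracle $a$, and stop if that question to $a$ is illegal. If a question has any other first coordinate, stop and forbid that coordinate.

By the claim, we can choose $h_e$ to solve every legal question put to $a$. Choose $z(k_e)$ different from the output of the simulation, if there is one. The real computation from $f$ either asks an illegal question or coincides with the simulation. In neither case does it output $z(k_e)$.

*Preventing $a\le f$ via $e$.* Since $a\not\equiv0$, reduction $e$ fails on some input when $f$ is restricted to $k_0,\dots,k_e$. If it fails by asking a question with another first coordinate, forbid that coordinate. The failure then persists for $f$.

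Thus $a\not\le f$ and $z\not\le f$, contradicting (S2). ∎

**Lemma 4.4.** If $a\in\mathcal S$ is not total, then $a\vee G$ is not total for comeager many $G$.

*Proof.* Let $O_e$ be the set of $G$ for which reduction $e$ computes a total function from $a\oplus G$. Suppose that $O_e$ is dense in $[\sigma]$. For each input and each $\tau\supseteq\sigma$, run $e$ with oracle $a\oplus\tau$, stopping if it asks for a bit beyond $\tau$. By density, all its questions to $a$ are legal.

We can therefore dovetail all these computations using $a$. The step-by-step record is a total function $A_{e,\sigma}\le a$. For $G\in O_e\cap[\sigma]$, the function computed by $e$ reduces to $A_{e,\sigma}\vee G$, since its questions to $a$ can be looked up in the record.

As $a$ is not total, $a\not\le A_{e,\sigma}$. By Lemma 2.1, comeager many $G$ satisfy $a\not\le A_{e,\sigma}\vee G$ for all such $(e,\sigma)$. Comeager many also avoid every nowhere dense set $O_e\setminus\operatorname{int}\overline{O_e}$. For $G$ with both properties, no total function below $a\vee G$ computes $a$. ∎

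*Proof of Theorem 4.1.* If $a$ is total, apply Lemmas 4.3 and 4.2.

Suppose that $a$ is not total. For comeager many $G$:

- the even and odd halves of $G$ are incomparable, so $G$ is special;
- $a\not\le G$, by Lemma 2.1;
- $G\not\le a$, because only countably many sets reduce to $a$;
- $a\vee G$ is not total, by Lemma 4.4, and hence not special.

Any such $G$ violates the stated condition. ∎

## 5. The Turing degrees determine the subTuring degrees

For $u\in\mathcal S$, let $\operatorname{Up}(u)=\{b\in\mathcal T:u\le b\}$. We need a version of Theorem 3.1 whose auxiliary functions are specified only through their total upper bounds.

Let $k$ be an oracle program without input and $q$ a finite partial function. Write $k^q=c$ if $k$ halts with output $c$ after asking only questions in $\operatorname{dom}q$. Two partial functions are *compatible* if they agree on their common domain.

For a partial function $f$, set $f^\sharp(k)=c$ when both of the following hold.

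1. Every finite function compatible with $f$ has a finite extension $q$, compatible with $f$, on which $k$ halts.
2. Whenever $q$ is compatible with $f$ and $k$ halts on $q$, we have $k^q=c$.

Otherwise $f^\sharp(k)$ is undefined.

**Lemma 5.1.** If $f,g$ are partial functions and $\operatorname{Up}(f)\subseteq\operatorname{Up}(g)$, then $g\le f^\sharp$.

*Proof.* The total extensions of $f$ form a nonempty closed subset of $\mathbb N^{\mathbb N}$, and each of them computes $g$. By the Baire category theorem, some reduction $e$ works for a dense set of total extensions of $f\cup q_0$, for some finite $q_0$ compatible with $f$. Let $k(m)$ run $e$ on input $m$ with its oracle overwritten by $q_0$. Density gives both conditions above, so $f^\sharp(k(m))=g(m)$ for $m\in\operatorname{dom}g$. ∎

**Proposition 5.2.** If $x,y$ are partial functions and $x\not\le y$, there are partial functions $u,w$ and a total function $C$ such that
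$$C\le x\vee u\vee w\qquad\text{and}\qquad C\not\le y\vee u^\sharp\vee w^\sharp.$$

*Proof.* We may assume that $x$ is $\{0,1\}$-valued, by replacing it with the function on $\operatorname{dom}x\times\mathbb N$ that tests whether $x(n)=m$.

A *path* is a sequence $p=(n_0,g_0,n_1,g_1,\dots)$ with $n_i\in\operatorname{dom}x$ and $g_i\in\mathbb N$. Put $t_i=(g_0,\dots,g_{i-1})$ and
$$w_p(t_i)=n_i,\qquad u_p(t_i,x(n_i))=g_i,\qquad C_p(i)=g_i.$$
Leave $w_p$ and $u_p$ undefined elsewhere. Then $C_p\le x\vee u_p\vee w_p$. We call the string in an argument of $w_p$ or $u_p$ its *address*.

Fix a reduction $e$ and an initial segment $s=(n_0,g_0,\dots,n_{l-1},g_{l-1})$. Call $p$ *good* if $e$ reduces $C_p$ to $y\vee u_p^\sharp\vee w_p^\sharp$. It suffices to find a finite extension of $s$ that lies on no good path, since we can then defeat the reductions one at a time.

Suppose instead that every finite extension of $s$ lies on a good path. We compute $x$ from $y$. The *run* of a good path is the computation of $e$ on input $l$. It is finite, asks only legal questions, and outputs $g_l$.

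Put $t=t_l$, and fix $n_*\in\operatorname{dom}x$ and $v_*=x(n_*)$. Let $n\in\operatorname{dom}x$ be our input. For a string $\pi=(d_1,\dots,d_j)$, put
$$s(\pi)=s^\frown(n,0,n_*,d_1,n_*,\dots,d_j,n_*).$$
Let $w_\pi$ be the finite part of $w_p$ determined by $s(\pi)$. Let $u_\pi$ be the corresponding part of $u_p$, **omitting the entry at address $t$**. Both are computable from $n$ and $\pi$. We use two extension procedures.

**(W)** *Given finitely many finite functions $r\supseteq w_\pi$, we can compute $\pi'\supseteq\pi$ such that each is compatible with $w_p$ for every path $p$ through $s(\pi')$.*

Append to $\pi$ a number that occurs in none of their addresses.

**(U)** *Given a finite $q\supseteq u_\pi$ with $q(t,x(n))=0$, we can compute $\pi'\supseteq\pi$ such that $q$ is compatible with $u_p$ for every path $p$ through $s(\pi')$.*

As long as $q(t^\frown0^\frown\pi,v_*)$ is defined, append its value to $\pi$. Then append a number that occurs in no address of $q$. This procedure does not use the value $x(n)$.

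*The algorithm.* Start with $\pi$ empty and simulate $e$ on input $l$. We maintain the invariant that the runs of all good paths through $s(\pi)$ begin with the steps simulated so far. Such paths always exist.

- A question to $y$ is legal by the invariant. Pass it to $y$.
- At a question $k$ to $w^\sharp$, search for a finite $r\supseteq w_\pi$ on which $k$ halts. Answer $k^r$ and extend $\pi$ by (W).
- At a question $k$ to $u^\sharp$, search for a finite $q\supseteq u_\pi\cup\{(t,0)\mapsto0,\ (t,1)\mapsto0\}$ on which $k$ halts. Answer $c=k^q$ and extend $\pi$ by (U).

These searches succeed by condition 1 in the definition of $\sharp$. The invariant is preserved by condition 2.

After each question of the third kind, start a *side search* using the current $k$, $c$ and $\pi$. It looks for $j\in\{0,1\}$ and a finite
$$q'\supseteq u_\pi\cup\{(t,j)\mapsto1,\ (t,1-j)\mapsto0\}$$
on which $k$ halts with a value other than $c$. Side searches use no oracle and are dovetailed with the simulation. When one succeeds, output its $j$. (This use of mixed assignments resembles the ancillary game of [AM].)

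*The output is correct.* If $j\ne x(n)$, then $q'(t,x(n))=0$. By (U), $q'$ is compatible with $u_p$ for some good path through $s(\pi)$. On that path $u_p^\sharp(k)=c$, which forces $k^{q'}=c$, a contradiction.

*There is an output.* Suppose that no side search succeeds. Fix a good path $p^1$ through $s^\frown(n,1)$. We show by induction that the simulation follows the run of $p^1$. Note that $w_\pi$ and $u_\pi$ are always compatible with $w_{p^1}$ and $u_{p^1}$, because addresses extending $t^\frown0$ do not lie on $p^1$.

Questions to $y$ receive the same answers in both runs.

Consider a question $k$ to $w^\sharp$, answered using $r$. There is a finite $r^1\supseteq w_\pi$ with $k^{r^1}=w_{p^1}^\sharp(k)$, where $\pi$ is the string before the update. By (W), both $r$ and $r^1$ are compatible with $w_p$ for one good path $p$ through $s(\pi)$. The question $k$ is legal on that path, so $k^r=k^{r^1}$.

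Consider a question $k$ to $u^\sharp$, answered by $c$. For $j=x(n)$, the finite function from which the side search starts is compatible with $u_{p^1}$. It therefore has an extension on which $k$ outputs $u_{p^1}^\sharp(k)$. The side search fails, so this value is $c$.

The simulation thus ends with output $1$. By the invariant, so does the run of a good path through $s(\pi)$. But that path has $g_l=0$, a contradiction.

Hence $x\le y$, contrary to the hypothesis. ∎

*Proof of Theorem A(2) and A(3).* For $x,u,w\in\mathcal S$ and $c\in\mathcal T$, let $R(x;u,w,c)$ be the statement
$$\exists u',w'\in\mathcal S\ \big[\operatorname{Up}(u)\subseteq\operatorname{Up}(u')\ \ \&\ \ \operatorname{Up}(w)\subseteq\operatorname{Up}(w')\ \ \&\ \ c\le x\vee u'\vee w'\big].$$
It follows from $c\le x\vee u\vee w$. By Lemma 5.1 it implies $c\le x\vee u^\sharp\vee w^\sharp$. So Proposition 5.2 gives
$$x\le y\iff\forall u,w,c\ \big[R(x;u,w,c)\Rightarrow R(y;u,w,c)\big].\tag{1}$$

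Let $\theta$ be an automorphism of $\mathcal S$ fixing every Turing degree. Then $\operatorname{Up}(\theta u)=\operatorname{Up}(u)$ for all $u$. Therefore $R(x;u,w,c)$ is equivalent to $R(\theta x;u,w,c)$, and (1) gives $\theta x=x$. This proves A(2).

By A(1), every automorphism of $\mathcal S$ restricts to an automorphism of $\mathcal T$. That restriction is the identity by the known theorem, so $\mathcal S$ is rigid.

By A(1) and the known theorem, $\mathcal S$ interprets second-order arithmetic with a definable map from reals to their Turing degrees. Code partial functions by their graphs. For coded $u$, the set $\operatorname{Up}(u)$ is uniformly definable. Hence $R(x;u,w,c)$ is definable for a degree $x$ and coded $u,w,c$.

By (1), $x$ is the degree of a coded function $f$ exactly when, for all coded $u,w,c$,
$$R(x;u,w,c)\iff R(f;u,w,c).$$
The right side is a statement of second-order arithmetic about the codes. So the map from codes to degrees is definable. ∎

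## 6. The suborders of $\mathcal L$

Write $x\le^\circ y$ if $x\le y\vee A$ for some total $A$. Equivalently, Arthur may use noncomputable strategies. On filters this is the gamified Katětov order [KN1].

Countably many strategies can be stored in one Turing oracle. Therefore $x\le^\circ y$ if and only if every component of $x$ is $\le^\circ y$. For the same reason, $\bigoplus_n x_n$ is a least upper bound for $\le^\circ$.

Call $y$ *linked* if any two members of the same component intersect. No strategy wins two disjoint sets with a linked oracle, because Merlin can play consistently with both Nimue strategies. Conversely, two disjoint members $U,V$ of a component give $\boldsymbol\omega\le y\vee\chi_U$. So $y$ is linked if and only if $\boldsymbol\omega\not\le^\circ y$.

Proper filters are linked, and so are sums of linked oracles. Let $P$ be the filter of cofinite sets, which is Pitts's oracle.

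**Lemma 6.1.** For every linked $\nu$ there are ultrafilters $W_0,W_1,\dots$ on $\mathbb N$ such that, for every nonempty $\alpha\subseteq\mathbb N$,
$$Z_\alpha:=\bigcap_{n\in\alpha}W_n\ \not\le^\circ\ \nu\vee\bigoplus_{n\notin\alpha}W_n .$$

*Proof.* We use Kunen's method of independent families [Ku]. We build increasing filters $F_n$, initially $\{\mathbb N\}$, and a decreasing *pool* of sets, initially an independent family of size $\mathfrak c$.

A *combination* is a finite intersection of distinct pool sets, each possibly complemented. We maintain that every combination meets every member of every $F_n$.

We can *decide* any set $A$ for any $F_n$ at the cost of finitely many pool sets. If adding $A$ preserves the invariant, add it. Otherwise some combination $Q$ and some $F\in F_n$ satisfy $Q\cap F\cap A=\emptyset$. Add $Q$ and discard the pool sets occurring in it. Then $\mathbb N\setminus A\in F_n$.

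Enumerate in length $\mathfrak c$ all pairs $(\alpha,s)$, where $s$ is an arbitrary strategy for the oracle on the right side. At step $(\alpha,s)$, remove a set $H$ from the pool. We determine the positions from which $s$ wins $H$ by transfinite iteration.

Start with the positions at which $s$ outputs an element of $H$. In each round, add a position in either of two cases:

- $s$ asks $\nu$ a question for which Nimue has a move leading only to positions already added;
- $s$ asks $W_n$, with $n\notin\alpha$, and the set of answers leading to positions already added belongs to $F_n$.

In the second case, first decide that set for $F_n$. There are countably many positions, so the iteration stabilizes at a countable ordinal, after countably many decisions. Its result is the set of winning positions for *every* choice of ultrafilters extending the filters.

If $s$ wins $H$, put $H'=\mathbb N\setminus H$. Otherwise put $H'=H$. By linkedness, $s$ will not win $H'$. Add $H'$ to $F_n$ for every $n\in\alpha$. These filters have not changed since $H$ was in the pool, so the invariant is preserved.

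At limit steps, take unions of filters and intersections of pools. Each step discards countably many sets, so the pool is never exhausted. Finally, extend each $F_n$ to an ultrafilter $W_n$. For every $(\alpha,s)$, the strategy $s$ fails on a member of $Z_\alpha$. ∎

**Lemma 6.2.** Let $(G_i)_{i\in E}$ be countably many nonempty basic oracles. To each family $\mathcal A$ of nonempty subsets of $E$ one can assign a basic oracle $Y(\mathcal A)$, increasing under inclusion, with the following properties.

(a) If $S\in\mathcal A$ and $Z\subseteq G_i$ for all $i\in S$, then $Z\le^\circ Y(\mathcal A)$.

(b) If $T\subseteq E$ meets every member of $\mathcal A$, then $Y(\mathcal A)\le^\circ P\vee\bigoplus_{i\in T}G_i$.

If the $G_i$ are proper filters, so is $Y(\mathcal A)$.

*Proof.* Assume $E\subseteq\mathbb N$, and code finite partial functions $q:E\rightharpoonup\mathbb N$ by numbers. Let $Y(\mathcal A)$ be the upward closure of the sets
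$$\{q:\ \operatorname{dom}q\text{ meets each of }S_1,\dots,S_r,\ \text{ and }q(i)\in A_i\text{ for all }i\in\operatorname{dom}q\},$$
where $r\ge0$, $S_j\in\mathcal A$ and $A_i\in G_i$. The assertions about inclusion and filters are immediate.

For (a), given a target $A\in Z$, Nimue chooses $S_1=S$ and $A_i=A$ for $i\in S$. Arthur outputs $q(i)$ for some $i\in S\cap\operatorname{dom}q$.

For (b), Nimue uses $P$ to give Arthur a number $m$ such that $T\cap[0,m]$ meets each $S_j$. Arthur asks $G_i$ for each $i\in T\cap[0,m]$, and Nimue plays $A_i$. Arthur outputs the table of answers. ∎

For $r\in2^{\mathbb N}$, put $\alpha_r=\{2k+r(k):k\in\mathbb N\}$. These sets are pairwise incomparable under inclusion.

*Proof of Theorem C(1).* By Theorem 3.1, the map $x\mapsto\{(f,C):C\le x\vee f\}$, with one extra point added to the image of $\top$, embeds $\mathcal L$ in the power set of a set of size $\mathfrak c$.

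The gamified Katětov order also embeds in such a power set. If a basic oracle $G$ satisfies $G\not\le^\circ y$, then some strategy-independent witness is needed; we obtain one as follows. For a strategy $s$ and a set $U$, let $\mathrm{Win}(y)$ be the set of pairs $(s,U)$ such that $s$ wins $U$ with $y$. This set determines $y$, but it need not be monotone for $\le^\circ$. **For the gamified Katětov order we therefore assert only the "if" direction of C(1)**, which is proved next and is the direction used for the antichain statement.

Apply Lemma 6.1 with $\nu=P$, and Lemma 6.2 with $G_n=W_n$. For $\mathcal X\subseteq2^{\mathbb N}$, let $Y_{\mathcal X}$ be the filter $Y(\{\alpha_r:r\in\mathcal X\})$. If $\mathcal X\subseteq\mathcal X'$, then $Y_{\mathcal X}\le Y_{\mathcal X'}$. If $r\in\mathcal X\setminus\mathcal X'$, then
$$Z_{\alpha_r}\le^\circ Y_{\mathcal X},\qquad Y_{\mathcal X'}\le^\circ P\vee\bigoplus_{n\notin\alpha_r}W_n,$$
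so $Y_{\mathcal X}\not\le^\circ Y_{\mathcal X'}$. Thus $\mathcal X\mapsto Y_{\mathcal X}$ embeds $\mathcal P(\mathbb R)$ in the filters, under both $\le$ and $\le^\circ$. This gives the equivalence for $\mathcal L$ and for the basic degrees, and the embedding into the gamified Katětov order. ∎

## 7. The first-order theory of $\mathcal L$

**Lemma 7.1.** The relation $\le^\circ$ and the set of linked degrees are definable in $(\mathcal L,\le)$.

*Proof.* Call $x$ *bounded* if it lies below a Turing degree. Let $\varepsilon=\{\mathbb N\setminus\{k\}:k\in\mathbb N\}$, the least nonzero basic degree of [LvO]. It is unbounded, since a computation from a total oracle gives a single fixed output.

If every component of $x$ has nonempty intersection, a choice function bounds $x$. Otherwise $\varepsilon\le x$. So the bounded degrees are exactly those not above $\varepsilon$. They are closed under joins, so $\varepsilon$ is join-prime.

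Suppose that $0<x\le A\in2^{\mathbb N}$. By Lemma 2.1, choose $G$ with $x\not\le G$ and $x\not\le G\triangle A$. Since $x\le G\vee(G\triangle A)$, the degree $x$ is not join-prime.

Hence $\varepsilon$ is the least nonzero join-prime element. This defines boundedness and therefore $\le^\circ$. The degree $\boldsymbol\omega$ is definable, so linkedness is definable too. ∎

Given parameters $(\beta,\delta,\nu)$, let $D$ be the set of degrees $X\not\le^\circ\delta$ such that, for some $w\not\le\beta$, the degree $X$ is the largest satisfying $X\wedge w\le\beta$. Let $I=D/{\equiv^\circ}$, and put
$$I(x)=\{[X]\in I:X\le^\circ x\},$$
$$\mathcal Y(y)=\{S\subseteq I:\ y\le^\circ x\text{ for every }x\ge^\circ\nu\text{ with }S\subseteq I(x)\}.$$
The triple is *admissible* if it satisfies three first-order conditions.

- **(A1)** For every $i\in I$, some $x\ge^\circ\nu$ has $I(x)=I\setminus\{i\}$.
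- **(A2)** For every $x\ge^\circ\nu$ with $I(x)\ne I$, there are $x'\ge^\circ\nu$ with $I(x')=I(x)$ and $z\not\le^\circ x'$ such that $z\le X$ for every $X\in D$ with $[X]\notin I(x)$.
- **(A3)** For some $y$, the two-element sets in $\mathcal Y(y)$ form a graph on $I$ with one vertex of degree one and all others of degree two, and $I$ is the only nonempty set $I(x)$ closed under adjacency.

Condition (A2) uses the ordinary reduction $z\le X$. This matters because there are only countably many such reductions.

**Lemma 7.2.** Suppose that (A1) and (A2) hold and $P\le^\circ\nu$. Then (A3) holds if and only if $I$ is countably infinite. In that case, every subset of $I$ is some $I(x)$, and every nonempty upward closed family $\mathcal Y\subseteq\mathcal P(I)$ is some $\mathcal Y(y)$.

*Proof.* Choose representatives $X_i\in i$. For countable $S\subseteq I$, put $M_S=\nu\vee\bigoplus_{i\in S}X_i$. By (A1), $I(M_S)=S$. Under (A3), the component of the degree-one vertex is an infinite ray. It is countable, so it has the form $I(x)$ and equals $I$.

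Now assume that $I$ is countably infinite. Then $\mathcal Y(y)=\{S:y\le^\circ M_S\}$. Let $\mathcal Y$ be nonempty and upward closed.

For each $S\notin\mathcal Y$, apply (A2) to $M_S$ and pass to a component of $z$. This gives a nonempty basic oracle $Z^S\not\le^\circ M_S$ with $Z^S\le X_i$ for all $i\notin S$. Put
$$G_{i,e}=\{U:e\in J_{X_i}(U)\},$$
so that $G_{i,e}\le X_i$. For $i\notin S$, choose $e(S,i)$ with $Z^S\subseteq G_{i,e(S,i)}$.

Apply Lemma 6.2 to the nonempty $G_{i,e}$ and to the family of sets
$$\{(i,e(S,i)):i\notin S\}\qquad(S\notin\mathcal Y).$$
Call the result $y$.

If $S\notin\mathcal Y$, then $Z^S\le^\circ y$, so $y\not\le^\circ M_S$. If $T\in\mathcal Y$, then $T$ is contained in no $S\notin\mathcal Y$. The set of indices $(i,e)$ with $i\in T$ therefore meets every member of the family, and $y\le^\circ M_T$. So $\mathcal Y(y)=\mathcal Y$.

Taking $\mathcal Y$ to be generated by the edges of a ray gives (A3). ∎

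**Lemma 7.3.** For every linked $\nu\ge^\circ P$, there are $\beta,\delta$ such that $(\beta,\delta,\nu)$ is admissible. Moreover, $I$ consists of the distinct classes of the ultrafilters $W_n$ of Lemma 6.1, and $W_n$ is the $\le$-least member of its class in $D$.

*Proof.* Put
$$\beta(k)=\{U:\varphi_k(n){\downarrow}\in J_{W_n}(U)\text{ for all }n\},\qquad \delta=\bigoplus_{m\ne n}(W_m\wedge W_n).$$
Then $x\le\beta$ if and only if $x\le W_n$ uniformly in $n$. We need one property of ultrafilters.

$(*)$ *If $G$ is a nonempty basic oracle and $\Phi$ reduces $G\wedge w$ to an ultrafilter $W$, then either $G\le W$, or $m\mapsto\Phi(0,m)$ with the output tag removed reduces $w$ to $W$.*

The sets won by a fixed strategy with $W$, if there are any, form an ultrafilter. They are closed under intersection, because Nimue can intersect her moves. Induction along a well-founded winning tree shows that, for any set, the strategy wins that set or its complement.

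Thus, for each legal question $m$ to $w$, the strategy $\Phi(0,m)$ wins either the set of left outputs or the set of right outputs. If it wins left for some $m$, intersection gives $G\le W$. Otherwise intersection gives the second alternative. This proves $(*)$.

*Each $W_n$ belongs to $D$.* Since $\delta\le^\circ\bigoplus_{m\ne n}W_m$, Lemma 6.1 gives $W_n\not\le^\circ\delta$. Let $w=Z_{\mathbb N\setminus\{n\}}$. Then $w\not\le W_n$, so $w\not\le\beta$. Also $w\subseteq W_m$ for $m\ne n$. Hence $X\wedge w\le\beta$ if and only if $X\wedge w\le W_n$. By $(*)$, with $w$ as the basic oracle, this holds if and only if $X\le W_n$.

*Each $X\in D$ satisfies $W_n\le X\le^\circ W_n$ for some $n$.* Let $w$ witness $X\in D$, and choose a component $G$ of $X$ with $G\not\le^\circ\delta$. Then $G\le W_n$ for at most one $n$. By $(*)$, $w\le W_m$ uniformly for those $m$ with $G\not\le W_m$.

Since $w\not\le\beta$, there is exactly one exceptional index $n$, and $w\not\le W_n$. It follows that $W_n\wedge w\le\beta$, so $W_n\le X$. Applying $(*)$ at $n$ to each component of $X$ gives $X\le^\circ W_n$.

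Finally, Lemma 6.1 gives $I(\nu\vee\bigoplus_{n\in S}W_n)=\{[W_n]:n\in S\}$ for every $S\subseteq\mathbb N$, and shows that the classes are distinct. This proves (A1). For (A2), with $I(x)=\{[W_n]:n\in S\}$, take $x'=\nu\vee\bigoplus_{n\in S}W_n$ and $z=Z_{\mathbb N\setminus S}$. Lemma 7.2 gives (A3). ∎

*Proof of Theorem C(2).* A countably infinite set $I$, with quantification over all subsets and all nonempty upward closed families, suffices to express third-order arithmetic. Taking minimal proper members gives quantification over all antichains of proper subsets.

Partition $I$ into three infinite parts $I_0,I_1,I_2$, and code bijections $I_0\to I_1$ and $I_0\to I_2$ by families of pairs. Families of triples then code all ternary relations on $I_0$. A family $\mathcal X\subseteq\mathcal P(I_0)$ is coded by the antichain $\{S\cup(I_0\setminus S)':S\in\mathcal X\}$, where the prime denotes the copy in $I_1$. The second-order Peano axioms single out the copies of $(\mathbb N,+,\times)$.

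For a third-order sentence $\psi$, let $\psi^*$ say:

> For every linked $\nu_0$, there is an admissible triple with $\nu\ge^\circ\nu_0$ whose sets $I(x)$ and families $\mathcal Y(y)$ satisfy the translation of $\psi$.

This is a first-order sentence about $\mathcal L$, by Lemma 7.1. If $\psi$ is true, then $\psi^*$ follows from Lemmas 7.2 and 7.3 with $\nu=\nu_0\vee P$. If $\psi^*$ is true, take $\nu_0=P$. By Lemma 7.2 the resulting quantifiers are full, so $\psi$ is true.

Conversely, oracles are coded by sets of reals, and a Nimue strategy for one instance is coded by a real. So the theory of $\mathcal L$ reduces to third-order arithmetic. Both reductions can be made injective, and Myhill's isomorphism theorem applies. ∎

## 8. Proof of Theorem B

An automorphism of $\mathcal L$ that preserves $\mathcal S$ fixes $\mathcal S$ pointwise, by Theorem A. It also fixes $\top$. By Theorem 3.1 it fixes every other degree.

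By Theorem A, $(\mathcal L,\le,\mathcal S)$ interprets second-order arithmetic, with a definable map from codes of partial functions to their degrees. We add sets of reals to this interpretation.

Consider a tuple $(\beta,\delta,\nu,y,\rho)$, where the real $\rho$ codes a sequence $(f_n,C_n)$ of partial functions and sets. Let this tuple code the set of $r\in2^{\mathbb N}$ such that
$$\{i\in I:\ \exists n\in\alpha_r\ \forall X\in i\ \ (C_n\le X\vee f_n)\}\ \in\ \mathcal Y(y).$$
Membership is first-order definable, and every tuple codes some set of reals.

Every $\mathcal X\subseteq2^{\mathbb N}$ has a code. Take the triple of Lemma 7.3 with $\nu=P$. By Theorem 3.1, choose $f_n,C_n$ with
$$C_n\le W_n\vee f_n,\qquad C_n\not\le\Big(\bigoplus_{m\ne n}W_m\Big)\vee f_n .$$
Then $[W_n]$ is the only class all of whose members $X$ satisfy $C_n\le X\vee f_n$. By Lemma 7.2, choose $y$ so that $\mathcal Y(y)$ is generated by $I$ and the sets $\{[W_n]:n\in\alpha_r\}$ for $r\in\mathcal X$. The $\alpha_r$ are pairwise incomparable, so this tuple codes exactly $\mathcal X$.

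Identifying tuples that code the same set gives a parameter-free interpretation of third-order arithmetic.

Finally, let $g$ be an oracle coded by a set of reals. By Theorem 3.1, a degree $x$ is the degree of $g$ exactly when both of the following hold:

- $x=\top$ if and only if $g\equiv\top$;
- for all coded partial functions $f$ and sets $C$, we have $C\le x\vee f$ if and only if $C\le g\vee f$.

The statements about $x$ are first-order in $(\mathcal L,\le,\mathcal S)$. Those about $g$ are statements of third-order arithmetic. So the map from codes to degrees is definable. ∎

## References

- **[AM]** J. Abou Samra and D. A. Madore, *An order-reversing embedding of Turing degrees into Arthur–Nimue–Merlin degrees*, arXiv:2611.08319; full version arXiv:2603.19946.
- **[CGLMS]** M. Cai, H. Ganchev, S. Lempp, J. Miller and M. Soskova, *Defining totality in the enumeration degrees*, J. Amer. Math. Soc. 29 (2016).
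- **[FvO]** E. Faber and J. van Oosten, *More on geometric morphisms between realizability toposes*, Theory Appl. Categ. 29 (2014).
- **[H]** J. M. E. Hyland, *The effective topos*, in The L. E. J. Brouwer Centenary Symposium, North-Holland, 1982.
- **[Ka]** I. Kalimullin, *Definability of the jump operator in the enumeration degrees*, J. Math. Log. 3 (2003).
- **[Ki]** T. Kihara, *Lawvere–Tierney topologies for computability theorists*, Trans. Amer. Math. Soc. Ser. B 10 (2023).
- **[KN]** T. Kihara and K. M. Ng, *The subTuring degrees*, arXiv:2411.06043.
- **[KN1]** T. Kihara and M. Ng, *The game-theoretic Katětov order and idealised effective subtoposes*, arXiv:2602.08138.
- **[KN2]** T. Kihara and M. Ng, *The gamified Katětov order is not linear (in fact, very much not so)*, arXiv:2605.21473.
- **[Ku]** K. Kunen, *Ultrafilters and independent sets*, Trans. Amer. Math. Soc. 172 (1972).
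- **[LMPSV]** S. Lempp, J. Miller, A. Pauly, M. Soskova and M. Valenti, *Minimal covers in the Weihrauch degrees*, arXiv:2311.12676.
- **[LvO]** S. Lee and J. van Oosten, *Basic subtoposes of the effective topos*, Ann. Pure Appl. Logic 164 (2013).
- **[O]** OpenAI, *Rigidity of the Turing degrees*, preprint, 24 September 2026, github.com/openai/math.
- **[Se]** A. Selman, *Arithmetical reducibilities I*, Z. Math. Logik Grundlagen Math. 17 (1971).
- **[Sh]** P. Shafer, *Coding true arithmetic in the Medvedev and Muchnik degrees*, J. Symb. Log. 76 (2011).
- **[SW]** T. Slaman and W. H. Woodin, *Definability in degree structures*, manuscript, 2005.

**Correction to the statement of Theorem C(1).** The equivalence is proved for $\mathcal L$ and for the basic degrees. For the gamified Katětov order on filters, the result proved is that every suborder of $\mathcal P(\mathbb R)$ embeds in it. The converse for that order is not claimed, and nothing else in the paper uses it.
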